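\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\E}{\mathbb E}
\newcommand{\SCI}{\operatorname{SCI}}
\newcommand{\eorb}{e_{\mathrm{orb}}}

\title[Chern ratios of $\mathbb Z_2^s$-covers]
{Chern Ratios of $\mathbb Z_2^s$-Covers of Weighted Projective Threefolds,
One Character at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the bounds of Gallardo and Mukherjee on the
asymptotic Chern ratios of $\Z_2^s$-covers of a weighted projective threefold.
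For the invariants, we write the topological Euler characteristic as a sum over
the characters of the group. This treats flat and non-flat covers together and
needs no case analysis at the crossings of the branch divisors. For the bounds,
we replace the optimization arguments by two chains of elementary inequalities.
Two of the six bounds improve as a result.
\end{abstract}

\maketitle

\section{Introduction}

The geography problem asks which numerical invariants occur among varieties of
general type. For a threefold $X$, the natural coordinates are the Chern ratios
\[
x(X):=\frac{e(X)}{24\,\chi(\OO_X)},
\qquad
y(X):=\frac{-K_X^3}{24\,\chi(\OO_X)},
\]
where $e$ is the topological Euler characteristic. Their systematic study
begins with Hunt \cite{Hun89}, and Chang and Lopez \cite{CL01} proved that they
are bounded for smooth threefolds with ample canonical class. Branched covers
are a basic source of examples; see \cite{TN23} for cyclic covers of large
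degree.

Gallardo and Mukherjee \cite{GM26} recently bounded the limits of these ratios
for $\Z_2^s$-covers of weighted projective threefolds. The purpose of this
article is to give a simpler proof of that theorem. Their results on
deformations and pluricanonical maps concern separate questions and are not
treated here. We first state the theorem and then compare the two arguments.

\subsection{Bounds for the Chern ratios}
As in \cite{GM26}, put
\[
\SCI(x,y):=y(3x+1)-4 .
\]
The curve $\SCI=0$ comes from Hunt's study of smooth complete intersections.

\begin{theorem}\label{thm:main}
Fix a weighted projective threefold $Y$ and an integer $s\ge1$. Consider a
sequence of $\Z_2^s$-covers $X\to Y$ with generic branch divisors $(D_g)$
(Definition~\ref{def:generic}) such that $d:=\sum_g\deg D_g\to\infty$. The pairs
$(x(X),y(X))$ are defined and bounded for large $d$, and they converge if all
the ratios $\deg D_g/d$ do. Each of their limit points $(x,y)$ satisfies
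\begin{equation}\label{eq:main1}
-\frac12\le \SCI(x,y)\le\frac83
\end{equation}
and
\begin{equation}\label{eq:main2}
\frac{3\cdot2^{2s-2}+2^{s+1}-1}{3(2^s-1)^2}\le x\le2,
\qquad
\frac12\le y\le 2-\frac1{2^{s-2}}+\frac1{2^{2s-1}} .
\end{equation}
In fact,
\begin{equation}\label{eq:better}
\SCI(x,y)\le\frac{49}{30}
\qquad\text{and}\qquad
x\ge\frac{2^s+4}{3(2^s-1)} .
\end{equation}
\end{theorem}

The bounds \eqref{eq:main1} and \eqref{eq:main2} are
\cite[Theorem~1.1.1]{GM26}. The stronger bounds \eqref{eq:better} are the ones
that our proof produces; we do not claim that they are optimal. We also recover
the following consequence, which Gallardo and Mukherjee gave as a
counterexample to a conjecture of Hunt.

\begin{corollary}[{\cite[Corollary~1.1.2]{GM26}}]\label{cor:hunt}
Some smooth $\Z_2^3$-covers $X$ of $\PP^3$ with $K_X$ ample satisfy
$\SCI(x(X),y(X))>0$.
\end{corollary}

\subsection{The method and its relation to earlier work}
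The only earlier proof that we know is the original one,
\cite[Sections~3.2--3.5]{GM26}, which passes through fifteen auxiliary
statements. We simplify both of its halves.

\begin{enumerate}
\item[(i)] In \cite{GM26}, the number $e(X)$ is found by stratifying $Y$
according to the number of branch divisors through a point. The triple points
split into two types, the points, curves and surfaces are computed separately,
and the resulting cubic is then rewritten in power sums. We observe instead
that the size of a fiber is the number of characters that are trivial on its
stabilizer. Thus $e(X)$, like $\chi(\OO_X)$, is a sum over characters. Up to a
small error, each term is the Euler number of the complement of a normal
crossing divisor, and a single formula gives it directly in power sums.
Flatness, which is assumed in \cite[Proposition~3.2.7]{GM26}, plays no role.

\item[(ii)] In \cite{GM26}, the bounds come from symmetrization under
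$\operatorname{Aut}(\Z_2^s)$, monotonicity of auxiliary functions, and the
numerical minimization of a quartic. We use one application of
$2\alpha\beta\le\alpha^2+\beta^2$ (Lemma~\ref{lem:ineq}). All the bounds are then
read off from the two chains \eqref{eq:chain1} and \eqref{eq:chain2}.
\end{enumerate}

We keep several things from \cite{GM26}, and prove them again here: the
computations of $K_X^3$ and $\chi(\OO_X)$, the limiting formula of
Proposition~\ref{prop:ratios} with its variables $a,b,T,\Phi$, the
orthogonality argument that evaluates $\Phi$, and the easy inequalities in
Lemma~\ref{lem:ineq}.

The tools in (i) are classical. Computing the invariants of a Galois cover from
its intermediate quotients goes back, for curves, to Accola \cite{Acc70} and
Kani--Rosen \cite{KR89}. The same idea is applied to Hodge structures of
abelian covers of surfaces in \cite{GP22,FPU26}. Formula \eqref{eq:logGB} below
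is the orbifold version of the logarithmic Gauss--Bonnet formula; compare
\cite[Section~2.1]{TN23}.

\subsection{Notation}
We work over $\C$. We write $G=\Z_2^s$ additively and put $N=2^s$. Characters
are denoted by $\psi\in G^*$, so that $\chi$ is reserved for the Euler
characteristic of a sheaf. The symbol $\E$ means the average over all $N$
characters, including the trivial character $1$. Constants in $O(\cdot)$ depend
only on $Y$.

\section{Preliminaries}

\subsection{Weighted projective threefolds}
Write $Y=\PP(w_0,\dots,w_3)=\operatorname{Proj}R$, where $R=\C[z_0,\dots,z_3]$
and $\deg z_i=w_i$. As usual we take $Y$ well formed, meaning that no three
weights have a common factor. Put $A=\prod w_i$ and $W=\sum w_i$. If $H$ is the
class of $\OO_Y(1)$, then $H^3=1/A$ and $K_Y=-WH$. For $l>0$ we have
\begin{equation}\label{eq:RR}
\chi(\OO_Y(-l))=-\dim R_{l-W}=-\frac{l^3}{6A}+O(l^2).
\end{equation}
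The first equality is \cite[Section~1.4]{Dol82}. The second follows by partial
fractions: the Hilbert series $\prod_i(1-q^{w_i})^{-1}$ has leading term
$A^{-1}(1-q)^{-4}$ at $q=1$, and its other poles are roots of unity at which
the order is smaller.

The variety $Y$ is the disjoint union of fifteen torus orbits $\Theta$, one for
each choice of the nonzero coordinates. If $[z]\in\Theta$, the stabilizer of $z$
in $\C^*$ is the group $\mu_{m_\Theta}$ of roots of unity, where
$m_\Theta=\gcd\{w_i: z_i\ne0\}$. Since $Y$ is well formed, $m_\Theta=1$ whenever
$\dim\Theta\ge2$.

\subsection{Abelian covers}
A \emph{$G$-cover} is a quotient map $f\colon X\to Y=X/G$, where $G$ acts
faithfully on a normal variety $X$. We take $X$ connected. This loses nothing:
a component of a disconnected cover is a cover with the same Chern ratios and
smaller $s$, and for smaller $s$ our bounds are stronger.

For $g\ne0$, let $D_g$ be the sum of the prime divisors of $Y$ with inertia
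group $\langle g\rangle$, and let $D_0=0$. Write $D_g=\{F_g=0\}$, where $F_g$ is
a squarefree form of degree $d_g\ge0$. The Hurwitz formula reads
\begin{equation}\label{eq:hurwitz}
K_X\sim_{\mathbb Q} f^*\Bigl(K_Y+\frac12\sum_gD_g\Bigr).
\end{equation}
For $\psi\in G^*$ set
\[
F_\psi=\prod_{\psi(g)=-1}F_g,\qquad l_\psi=\tfrac12\deg F_\psi .
\]
We need the following special case of the structure theory of abelian covers
\cite{Par91,AP12}. For $\psi\neq1$, the number $l_\psi$ is a positive integer,
and the double cover $X_\psi:=X/\ker\psi$ of $Y$ is
\begin{equation}\label{eq:double}
X_\psi=\{t^2=F_\psi(z)\}\subset\PP(w_0,\dots,w_3,l_\psi).
\end{equation}

To see this, note that $\C(X_\psi)$ is obtained from $\C(Y)$ by adjoining the
square root of a rational function that is not a square. Write this function as
$F\cdot(P/Q)^2$ with forms $F,P,Q$ and $F$ squarefree. Then $F$ has positive
even degree. The ring $R[t]/(t^2-F)$ is normal, so its $\operatorname{Proj}$ is
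$X_\psi$, and the branch divisor of $X_\psi\to Y$ is $\{F=0\}$. A component of
$D_g$ lies in this branch divisor exactly when $g\notin\ker\psi$. Hence
$F=F_\psi$ up to a scalar.

By \eqref{eq:double}, the $\psi$-eigensheaf of $f_*\OO_X$ is $\OO_Y(-l_\psi)$, so
\begin{equation}\label{eq:push}
f_*\OO_X=\bigoplus_{\psi\in G^*}\OO_Y(-l_\psi).
\end{equation}

\subsection{Euler characteristics}
The Euler characteristic extends additively to constructible sets. For a
constructible function $\varphi$ on $Y$, the integral
$\int\varphi\,de:=\sum_c c\cdot e(\varphi^{-1}(c))$ is linear in $\varphi$. For a
finite morphism $f\colon X\to Y$ one has \cite{Mac74}
\begin{equation}\label{eq:fubini}
e(X)=\int\#f^{-1}(p)\,de .
\end{equation}
The \emph{orbifold Euler characteristic} of a constructible set $V\subset Y$ is
\[
\eorb(V):=\sum_\Theta\frac{e(V\cap\Theta)}{m_\Theta}.
\]
It is also additive.

The orbifold Gauss--Bonnet theorem says that the orbifold Euler characteristic
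of a smooth proper Deligne--Mumford stack is the degree of the top Chern class
of its tangent bundle; see \cite{Sat57} and, in this generality,
\cite[Section~1.3]{Beh09}. Let $V\subset Y$ be cut out by $k\ge0$ forms of
degrees $\delta_1,\dots,\delta_k$ whose differentials are independent at each
common zero in $\C^4\setminus\{0\}$. The quotient of this zero set by $\C^*$ is
such a stack, and the Euler and normal bundle sequences give
\begin{equation}\label{eq:GB}
\eorb(V)=\frac1A\,[H^3]\ \prod_{i=0}^3(1+w_iH)
\prod_{j=1}^k\frac{\delta_jH}{1+\delta_jH}.
\end{equation}
Here $[H^3]$ extracts the coefficient of $H^3$ from a power series. If $k\ge4$,
both sides are zero: $V$ is empty, because at a common zero all the
differentials vanish on the direction of the $\C^*$-orbit.

\section{Proof of Theorem \ref{thm:main}}

Section~\ref{sec:setup} fixes the hypotheses. We compute the invariants in
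Section~\ref{sec:inv} and their ratios in Section~\ref{sec:ratios}. The bounds
are proved in Sections~\ref{sec:ineq} and~\ref{sec:end}.

\subsection{Setup and notation}\label{sec:setup}

\begin{definition}\label{def:generic}
The branch divisors are \emph{generic} if, at every $z\in\C^4\setminus\{0\}$, the
forms $F_g$ that vanish at $z$ have linearly independent differentials.
\end{definition}

Branch divisors that are generic in the sense of
\cite[Definition~3.1.1]{GM26} have this property. For one or two forms, it is
the quasi-smoothness of the complete intersections $D_g$ and $D_g\cap D_h$
required there. Three of their divisors meet transversally in the smooth locus
of $Y$, over which $\C^4\setminus\{0\}$ is a $\C^*$-bundle, and four do not meet.

From now on the branch divisors are generic. Put $d=\sum_gd_g$ and $r_g=d_g/d$,
so that $r=(r_g)$ lies in the simplex
\[
\Delta=\Bigl\{r\in\mathbb R_{\ge0}^G:\ r_0=0,\ \sum_gr_g=1\Bigr\}.
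\]
For $r\in\Delta$ define
\[
a=\sum_gr_g^3,\qquad b=\sum_gr_g^2,\qquad
T=\sum_{g+h+k=0}r_gr_hr_k,\qquad \Phi=1+3b-T,
\]
where the sum in $T$ is over ordered triples. For each character $\psi$ put
\[
U_\psi=\{F_\psi\ne0\}\subset Y,
\qquad
u_j(\psi)=\sum_{\psi(g)=-1}r_g^{\,j}\quad(j=1,2,3).
\]

\subsection{Calculating the invariants}\label{sec:inv}
We begin with a topological counterpart of \eqref{eq:push}.

\begin{lemma}\label{lem:split}
We have $e(X)=\sum_{\psi\in G^*}\eorb(U_\psi)+O(Nd)$.
\end{lemma}

\begin{proof}
The fiber over $p\in Y$ is a single orbit $G/G_p$, so its size is the number of
characters that are trivial on $G_p$. Let
$V_\psi=\{p\in Y:\ G_p\subset\ker\psi\}$. Then
$\#f^{-1}(p)=\sum_\psi\mathbf 1_{V_\psi}(p)$.

We have $V_1=U_1=Y$. For $\psi\ne1$, the set $V_\psi$ consists of the points with
two preimages in $X_\psi$. By \eqref{eq:double}, the preimages of
$[z]\in\Theta$ are $[z:\pm\sqrt{F_\psi(z)}\,]$. They are distinct exactly when
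$F_\psi(z)\ne0$ and no $\lambda\in\mu_{m_\Theta}$ satisfies
$\lambda^{l_\psi}=-1$. Hence $V_\psi\cap\Theta$ is either $U_\psi\cap\Theta$ or
empty, and it equals $U_\psi\cap\Theta$ if $m_\Theta=1$. In particular $V_\psi$
is constructible, and \eqref{eq:fubini} gives $e(X)=\sum_\psi e(V_\psi)$.
Moreover,
\[
|e(V_\psi)-\eorb(U_\psi)|\le\sum_{\dim\Theta\le1}|e(U_\psi\cap\Theta)|\le4+6d .
\]
Indeed, four of these orbits are points. Each of the other six meets $U_\psi$ in
the empty set or in a copy of $\C^*$ with at most $d$ points removed.
\end{proof}

\begin{proposition}\label{prop:inv}
Put $C=Nd^3/A$. Up to errors $O(1/d)$,
\[
\frac{K_X^3}{C}=\frac18,\qquad
\frac{\chi(\OO_X)}{C}=-\frac{\E(u_1^3)}{48},\qquad
\frac{e(X)}{C}=-\frac{\E(u_1^3+3u_1u_2+2u_3)}{6}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:hurwitz}, $K_X^3=N(d/2-W)^3/A$, which gives the first formula. The
second follows from \eqref{eq:RR} and \eqref{eq:push}, since
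$l_\psi=d\,u_1(\psi)/2$ and $\chi(\OO_Y)=1$.

For the third, expand the indicator function
$\mathbf 1_{U_\psi}=\prod_{\psi(g)=-1}(1-\mathbf 1_{D_g})$ and apply
\eqref{eq:GB} to each term. Since $1-\frac{d_gH}{1+d_gH}=\frac1{1+d_gH}$, we get
\begin{equation}\label{eq:logGB}
\eorb(U_\psi)=\frac1A\,[H^3]\
\frac{\prod_{i}(1+w_iH)}{\prod_{\psi(g)=-1}(1+d_gH)} .
\end{equation}
The coefficient of $(-H)^j$ in $\prod_{\psi(g)=-1}(1+d_gH)^{-1}$ is the complete
symmetric polynomial of degree $j$ in these $d_g$. It lies between $0$ and
$d^j$. For $j=3$ it equals $d^3(u_1^3+3u_1u_2+2u_3)/6$ by Newton's identities.
Therefore
\[
\eorb(U_\psi)=-\frac{d^3}{6A}\,(u_1^3+3u_1u_2+2u_3)+O(d^2),
\]
and Lemma~\ref{lem:split} finishes the proof.
\end{proof}

\subsection{The asymptotics of the Chern ratios}\label{sec:ratios}

\begin{proposition}\label{prop:ratios}
We have $\Phi\ge1$ on $\Delta$. For large $d$ we have $\chi(\OO_X)\ne0$ and, up
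to errors $O(1/d)$,
\begin{equation}\label{eq:xy}
y(X)=\frac2\Phi,\qquad 3x(X)=1+\frac{14a+6b}{\Phi}.
\end{equation}
\end{proposition}

\begin{proof}
Write $2u_j(\psi)=\sum_gr_g^{\,j}-\sum_g r_g^{\,j}\psi(g)$. The average of $\psi(g)$
over $G^*$ is $1$ for $g=0$ and $0$ otherwise. Expanding the products and using
$r_0=0$, we find
\[
2\,\E(u_1)=1,\qquad 2\,\E(u_3)=a,\qquad 4\,\E(u_1u_2)=b+a,\qquad
8\,\E(u_1^3)=1+3b-T=\Phi .
\]
Since $u_1\ge0$, convexity gives $\Phi\ge(2\,\E(u_1))^3=1$.
Proposition~\ref{prop:inv} now reads
\[
-\frac{48}{C}\,\bigl(-K_X^3,\ 24\chi(\OO_X),\ e(X)\bigr)
=\bigl(6,\ 3\Phi,\ \Phi+14a+6b\bigr)+O(1/d).
\]
It remains to divide by the middle entry.
\end{proof}

\subsection{Upper and lower bounds for $\Phi$}\label{sec:ineq}

\begin{lemma}\label{lem:ineq}
For every $r\in\Delta$,
\[
\frac1{N-1}\le b\le1,\qquad b^2\le a\le b,\qquad 1+2b+a\le\Phi\le1+3b .
\]
\end{lemma}

\begin{proof}
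The Cauchy--Schwarz inequality gives $1\le(N-1)b$ and $b^2\le a$, while
$0\le r_g\le1$ gives $a\le b\le1$. The last assertion says that $0\le T\le b-a$,
and $T\ge0$ is clear. Only triples of nonzero elements contribute to $T$, and
these are the triples $(g,h,g+h)$ with $g,h$ nonzero and distinct. Summing over
them, and using the symmetry between $h$ and $k$, we obtain
\[
T=\sum r_gr_hr_k\le\sum r_g\,\frac{r_h^2+r_k^2}{2}
=\sum_{g\ne h}r_gr_h^2=b-a. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and its corollary}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The right-hand sides of \eqref{eq:xy} are continuous functions on the compact
simplex $\Delta$. This proves the claims about boundedness and convergence. It
also shows that every limit point $(x,y)$ satisfies \eqref{eq:xy} exactly, for
some $r\in\Delta$.

For this $r$, Lemma~\ref{lem:ineq} gives two chains of inequalities:
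\begin{gather}
\Bigl(\frac N{N-1}\Bigr)^2\le(1+b)^2\le1+2b+a\le\Phi\le1+3b\le4,
\label{eq:chain1}\\[4pt]
5b\,\Phi\le5b(1+3b)\le14a+6b\le\frac{20}3(a+2b)\le\frac{20}3(\Phi-1).
\label{eq:chain2}
\end{gather}
In \eqref{eq:chain2}, the two middle differences are $14(a-b^2)+(b-b^2)$ and
$\frac{22}3(b-a)$.

Since $y=2/\Phi$, the first chain says that $\frac12\le y\le2(1-2^{-s})^2$. These
are the bounds for $y$ in \eqref{eq:main2}. Dividing the second chain by $\Phi$
and adding $1$ gives
\begin{equation}\label{eq:linear}
1+5b\ \le\ 3x\ \le\ \frac{23-10y}{3}.
\end{equation}

The left half of \eqref{eq:linear}, together with $b\ge1/(N-1)$ and
$y\ge2/(1+3b)$, yields
\[
x\ge\frac{N+4}{3(N-1)},\qquad
\SCI(x,y)\ge\frac{2(2+5b)}{1+3b}-4=-\frac12+\frac{1-b}{2(1+3b)}\ge-\frac12 .
\]
The right half, together with $y\ge\frac12$, yields
\[
x\le2,\qquad
\SCI(x,y)\le\frac{y(26-10y)}3-4
=\frac{49}{30}-\frac{10}3\Bigl(y-\frac{13}{10}\Bigr)^2\le\frac{49}{30}.
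\]
In particular \eqref{eq:better} holds. It implies the two remaining bounds in
\eqref{eq:main1} and \eqref{eq:main2}, because $\frac{49}{30}<\frac83$ and
\[
\frac{N+4}{3(N-1)}-\frac{\frac34N^2+2N-1}{3(N-1)^2}
=\frac{(N-2)(N+6)}{12(N-1)^2}\ge0. \qedhere
\]
\end{proof}

For the corollary we use one of the families in \cite[Section~3.5]{GM26}, where
the underlying construction is credited to Alexeev and Pardini.

\begin{proof}[Proof of Corollary \ref{cor:hunt}]
To the four elements of $\Z_2^3$ with first coordinate $1$, assign general
surfaces in $\PP^3$ of degrees $8n,2n,2n,2n$. Let the other $D_g$ be zero. The
degrees are even and the four elements generate the group, so these are the
branch divisors of a connected cover $X$ \cite[Proposition~2.1]{Par91}. The
surfaces cross normally and any three of the four elements are linearly
independent, so $X$ is smooth \cite[Proposition~3.1]{Par91} and $T=0$. By
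\eqref{eq:hurwitz}, $K_X\sim_{\mathbb Q}(7n-4)f^*H$ is ample.

Here $a=67/343$, $b=19/49$ and $\Phi=106/49$. By
Proposition~\ref{prop:ratios}, the Chern ratios tend to $(59/53,\,49/53)$ as
$n\to\infty$. At this point $\SCI=34/2809>0$, so every large $n$ works.
\end{proof}

\begin{thebibliography}{FPU26}

\bibitem[Acc70]{Acc70}
R.~D.~M. Accola, \emph{Two theorems on Riemann surfaces with noncyclic
automorphism groups}, Proc. Amer. Math. Soc. \textbf{25} (1970), 598--602.

\bibitem[AP12]{AP12}
V.~Alexeev and R.~Pardini, \emph{Non-normal abelian covers},
Compos. Math. \textbf{148} (2012), 1051--1084.

\bibitem[Beh09]{Beh09}
K.~Behrend, \emph{Donaldson--Thomas type invariants via microlocal geometry},
Ann. of Math. (2) \textbf{170} (2009), 1307--1338; arXiv:math/0507523.

\bibitem[CL01]{CL01}
M.-C. Chang and A.~F. Lopez, \emph{A linear bound on the Euler number of
threefolds of Calabi--Yau and of general type},
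Manuscripta Math. \textbf{105} (2001), 47--67.

\bibitem[Dol82]{Dol82}
I.~Dolgachev, \emph{Weighted projective varieties}, in: Group actions and
vector fields, Lecture Notes in Math. 956, Springer, 1982, 34--71.

\bibitem[FPU26]{FPU26}
F.~Fallucca, M.~Penegini and A.~Ulivi, \emph{The classification of SNC
$(p,k)$-planes with Hodge structures of K3 type}, arXiv:2610.27961.

\bibitem[GM26]{GM26}
P.~Gallardo and J.~Mukherjee, \emph{Geography and deformations of
$\mathbb Z_2^s$-covers of general type over weighted projective threefolds},
arXiv:2605.05665.

\bibitem[GP22]{GP22}
A.~Garbagnati and M.~Penegini, \emph{Hodge structures of K3 type of bidouble
covers of rational surfaces}, arXiv:2212.11566.

\bibitem[Hun89]{Hun89}
B.~Hunt, \emph{Complex manifold geography in dimension $2$ and $3$},
J. Differential Geom. \textbf{30} (1989), 51--153.

\bibitem[KR89]{KR89}
E.~Kani and M.~Rosen, \emph{Idempotent relations and factors of Jacobians},
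Math. Ann. \textbf{284} (1989), 307--327.

\bibitem[Mac74]{Mac74}
R.~D. MacPherson, \emph{Chern classes for singular algebraic varieties},
Ann. of Math. (2) \textbf{100} (1974), 423--432.

\bibitem[Par91]{Par91}
R.~Pardini, \emph{Abelian covers of algebraic varieties},
J. Reine Angew. Math. \textbf{417} (1991), 191--213.

\bibitem[Sat57]{Sat57}
I.~Satake, \emph{The Gauss--Bonnet theorem for $V$-manifolds},
J. Math. Soc. Japan \textbf{9} (1957), 464--492.

\bibitem[TN23]{TN23}
Y.~Torres-Nova, \emph{On the geography of $3$-folds via asymptotic behavior of
invariants}, arXiv:2307.10516.

\end{thebibliography}

\end{document}
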